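\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\R{{\mathbb R}} \def\E{{\mathbb E}} \def\P{{\mathbb P}}
\def\sE{{\mathcal E}} \def\sC{{\mathcal C}} \def\sX{{\mathcal X}} \def\sI{{\mathcal I}}
\def\1{{\bf 1}} \def\eps{\varepsilon}
\def\la{\langle} \def\ra{\rangle}
\def\tmix{t_{\rm mix}} \def\tunif{t_{\rm unif}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp spectral and heat kernel bounds for hyperbolic and geometric inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spectral gap of the giant component of the hyperbolic random graph with parameter $\alpha\in(1/2,1)$ has exact order $n^{1-2\alpha}\log n$, and that its mixing time has exact order $n^{2\alpha-1}/\log n$. Both were known only up to powers of $\log n$. The result holds for a class of geometric inhomogeneous random graphs whose long edges are carried by vertices of large degree. For this class we also find the order of the higher eigenvalues and, in infinite volume, the order of the return probability and the spectral dimension. The proof applies truncation and self-improvement to jump kernels whose tails are bounded only in expectation.

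\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 60K37, 05C80, 05C81, 35K08.
\end{abstract}

\tableofcontents

\section{Introduction}

The speed at which a random walk spreads over a graph is reflected in its return probability and in the bottom of its spectrum. The basic example is the $d$-dimensional discrete torus with $n$ vertices. There the return probability has order $t^{-d/2}$ up to time $n^{2/d}$, and the spectral gap has order $n^{-2/d}$. Bounds of this kind can be derived from Nash inequalities \cite{CKS87}, and they survive supercritical percolation \cite{Ba04,MR04}.

Long edges change the exponents. For long-range percolation with edge probabilities of order $|x-y|^{-s}$ and $d<s<(d+2)\wedge 2d$, the return probability is $t^{-d/(s-d)}$ up to logarithmic factors. The upper bound is due to Crawford and Sly \cite{CS12}, and the lower bound to Can, Croydon and Kumagai \cite{CCK22}. For recent work on long-range models, see \cite{ACSY26,MS26}.

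This paper is about graphs in which the long edges are carried by vertices of very large degree. The best known of these is the \textit{hyperbolic random graph} \cite{KPKVB10,GPP12}. Fix $\alpha\in(1/2,1)$ and $\nu>0$, and put $R=2\log(n/\nu)$. Place a Poisson number of points, with mean $n$, independently in the hyperbolic disk of radius $R$, with uniform angle and with radial density proportional to $\sinh(\alpha r)$. Join two points if their hyperbolic distance is at most $R$. Let $\lambda_1$ be the spectral gap of the normalized Laplacian of the largest component. Kiwi and Mitsche \cite{KM18} bounded $\lambda_1$ from above, and from below in terms of the diameter, which is $O(\log n)$ by M\"uller and Staps \cite{MS19}. Together these results give, with high probability,
\begin{equation}\label{e:known}
\frac{c\,n^{1-2\alpha}}{\log n}\le \lambda_1\le n^{1-2\alpha}(\log n)^{1+o(1)}.
\end{equation}
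Cipriani and Salvi \cite{CS24} found the corresponding power for the mixing time of one-dimensional scale-free percolation, again without the exact order. Hitting and cover times of the hyperbolic random graph are known up to constants \cite{KSS24}.

\medskip
\noindent{\bf Question 1.} What are the exact orders of the spectral gap and of the mixing time of the hyperbolic random graph?
\medskip

The hyperbolic random graph is a \textit{geometric inhomogeneous random graph} \cite{BKL19}. In infinite volume such graphs are also called scale-free percolation \cite{DHH13,DW19}. The vertices form a Poisson process in $\R^d$ and carry independent weights with $\P(W\ge w)=w^{-\gamma}$ for $w\ge1$. Two vertices are joined with probability
\begin{equation}\label{e:model}
\Big(1\wedge \frac{W_xW_y}{|x-y|^d}\Big)^a.
\end{equation}
For $1<\gamma<2$ the degrees have infinite variance and the walk is transient \cite{HHJ17,GHMM22}. To our knowledge, the rate of decay of its heat kernel has not been determined.

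\medskip
\noindent{\bf Question 2.} How fast does the return probability decay on these graphs?
\medskip

The next theorem answers Question 1. It raises the lower bound in \eqref{e:known} by a factor $\log^2n$.

\begin{thm}\label{t:hrg}
For the hyperbolic random graph there is $C=C(\alpha,\nu)$ such that, with probability at least $1-C/\log n$,
\[
C^{-1}n^{1-2\alpha}\log n\le\lambda_1\le C\,n^{1-2\alpha}\log n,
\qquad
\frac{n^{2\alpha-1}}{C\log n}\le\tmix\le\tunif\le \frac{C\,n^{2\alpha-1}}{\log n}.
\]
Here $\tmix$ and $\tunif$ are the total variation and uniform mixing times of the continuous time simple random walk on the largest component.
\end{thm}

We answer Question 2 in the range where the large weights govern the motion. Let $\sI$ be the event that a typical vertex $o$ lies in an infinite component.

\begin{thm}\label{t:special}
In the model \eqref{e:model}, assume that $1<\gamma<2\wedge(1+2/d)$ and $a>\gamma$. Then
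\[
\E^o[p_t(o,o);\sI]\asymp (t\log t)^{-1/(\gamma-1)},\qquad t\ge2,
\]
and almost surely on $\sI$ the spectral dimension equals $2/(\gamma-1)$.
\end{thm}

The main difficulty is that the jump kernel obeys no useful pointwise bound. A similar difficulty arises in the work of Cho \cite{Cho25} on diagonal upper bounds for Dirichlet forms whose jump kernel need not have a density. Cho truncates the form and estimates the discarded jumps only through integrals. A crude bound, which depends on the size of the domain, is then inserted into an inequality that returns it with a small coefficient, until it has been absorbed. The theorems of \cite{Cho25} do not apply here. They need a tail bound on the jump kernel at every point, whereas a vertex of small degree may carry an edge of any length. We truncate weights instead of lengths and work with quadratic forms instead of Meyer's decomposition. The discarded vertices are controlled by an integrated bound (Lemma \ref{l:heavy}). Crude bounds are absorbed twice, over spatial scales in Proposition \ref{p:sharp} and over times in Proposition \ref{p:upper}.

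The logarithm arises as follows. In a cube of volume $v$, the vertices of weight about $w$ and those of weight about $v/w$ span a dense bipartite graph with about $v^{2-\gamma}$ edges. There are about $\log v$ such graphs, and they share no edges. We show that each of them alone controls the large-scale oscillation of a function, so their contributions add up.

Several other ingredients are not new. Paths that climb through increasing weights are standard in these models \cite{DHH13,BKL19}, and so are the statements on component sizes that we obtain along the way. Flows between layers of vertices were used in \cite{KM18,KSS24}. The passage from Poincar\'e inequalities on cubes to heat kernel bounds follows \cite{Ba04,CS12}.

Section \ref{s:main} contains the general statements, and Section \ref{s:prelim} collects counting estimates. Section \ref{s:PI} proves Poincar\'e inequalities on a well connected set of vertices. Section \ref{s:Nash} extends them to the whole giant component with the degree measure. Section \ref{s:semigroup} treats the semigroup, Section \ref{s:proofs} completes the proofs, and Section \ref{s:hrg} applies the results to the hyperbolic random graph.

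\smallskip
{\it Notation}: We write $|x|$ for the sup norm, $B(x,r)$ for its balls, $|Q|$ for the volume of a cube and $\#H$ for the cardinality of a set. The mean and the variance of $f$ under the uniform law on a finite set $H$ are $f_H$ and $\Var_H f$. The constants $c,C>0$ may change from line to line. They depend only on $d,\gamma,a,A$ below and on the fixed exponents in the statement at hand. The relation $\asymp$ means two-sided bounds with such constants.

\section{Framework and main results}\label{s:main}

Fix $d\ge1$, $\gamma\in(1,2)$, $a\in[\gamma,\infty]$ and $A\ge1$. Let $\kappa(z)=(1\wedge z)^a$ if $a<\infty$, and $\kappa(z)=\1_{\{z\ge1\}}$ if $a=\infty$. Put $k=1$ if $a>\gamma$ and $k=2$ if $a=\gamma$. For $v,t\ge2$, define
\[
\Phi(v)=\frac{v^{\gamma-1}}{\log^k v},\qquad V(t)=(t\log^k t)^{1/(\gamma-1)}.
\]
Then $\Phi(V(t))\asymp t$ for large $t$. Let $\Lambda=[0,n^{1/d})^d$, and let $|x-y|_T$ be the distance in $\Lambda$ when opposite faces are identified.

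\begin{defn}\label{d:model}
(i) The vertex set $\sX$ of the graph $G_n$ is a Poisson process of intensity one in $\Lambda$. The vertices carry i.i.d.\ weights $W_x\ge1$ with
\begin{equation}\label{e:PW}\tag{PW}
\P(W\ge w)\le Aw^{-\gamma}\quad(w\ge1),\qquad \P(w\le W<2w)\ge A^{-1}w^{-\gamma}\quad(1\le w\le n^{1/\gamma}).
\end{equation}
Given the vertices and weights, the pairs $\{x,y\}$ are joined independently. The probability $\mathsf p_{xy}$ is a function of $x,y,W_x,W_y$ that satisfies
\begin{equation}\label{e:EP}\tag{EP}
A^{-1}\kappa\Big(\frac{W_xW_y}{A|x-y|^d}\Big)\le \mathsf p_{xy}\le A\,\kappa\Big(\frac{AW_xW_y}{|x-y|_T^d}\Big).
\end{equation}
The law of $W$ and the function $\mathsf p$ may depend on $n$.

\noindent(ii) The graph $G_\infty$ is defined in the same way on $\R^d$. Here \eqref{e:PW} holds for all $w\ge1$, the function $\mathsf p$ is translation invariant, and \eqref{e:EP} holds with $|x-y|$ on both sides. Under the Palm measure $\P^o$, a vertex $o$ with an independent weight is added at the origin.
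\end{defn}

Part (i) covers both the torus and the cube. In particular, it covers the subgraph of $G_\infty$ induced by $\Lambda$.

Let $m(x)$ be the degree of $x$. The walk $X$ jumps at rate one to a uniformly chosen neighbor. Its heat kernel and its Dirichlet form are
\[
p_t(x,y)=\frac{P_x(X_t=y)}{m(y)},\qquad \sE(f)=\sum_{\text{edges }\{x,y\}}(f(x)-f(y))^2.
\]
We write $\sE_Q$ for the sum over the edges with both ends in $Q$. For the largest component $\sC$ of $G_n$, let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $\sE$ on $L^2(\sC,m)$. These are the eigenvalues of the normalized Laplacian. Let $\tmix$ be the first time at which the total variation distance to equilibrium is at most $1/4$ from every starting point in $\sC$. Let $\tunif$ be the first time at which $|m(\sC)p_t(x,y)-1|\le1/2$ for all $x,y\in\sC$. Then $\tmix\le\tunif$.

\begin{thm}\label{t:main1}
Let $0<\zeta<\gamma-1$. With probability at least $1-Cn^{-(\gamma-1)/2}$, the following hold for $G_n$.

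\smallskip
\noindent(i) $\#\sC\ge cn$, and every other component has at most $n^\zeta$ vertices.

\noindent(ii) $\lambda_j\ge c\,(j/n)^{\gamma-1}\log^kn$ for all $1\le j\le n^{1-\zeta}$.

\noindent(iii) $p_t(x,y)\le C/(V(t)\wedge n)$ for all $x,y\in\sC$ and $t\ge n^\zeta$.

\noindent(iv) $\tunif\le C\Phi(n)$.
\end{thm}

These bounds are sharp under the condition
\begin{equation}\label{e:range}
d(\gamma-1)<2,
\end{equation}
which always holds when $d\le2$.

\begin{thm}\label{t:main2}
Assume \eqref{e:range} and let $0<\zeta<\gamma-1$. For each $1\le j\le n^{1-\zeta}$, with probability at least $1-C/\log n$,
\[
\lambda_j\asymp (j/n)^{\gamma-1}\log^kn\qquad\text{and}\qquad \tmix\asymp\tunif\asymp\Phi(n).
\]
\end{thm}

\begin{thm}\label{t:main3}
Assume \eqref{e:range}. For $G_\infty$ we have $\P^o(\sI)>0$, and the following hold.

\smallskip
\noindent(i) For every $q>0$ there is $C$ such that $\P^o\big(\sI,\ p_t(o,o)>C/V(t)\big)\le Ct^{-q}$ for all $t\ge2$.

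\noindent(ii) $\P^o\big(\sI,\ p_t(o,o)<1/(4KV(Kt))\big)\le C/K$ for all $K\ge1$ and $t\ge2$.

\noindent(iii) $\E^o[p_t(o,o);\sI]\asymp1/V(t)$ for $t\ge2$.

\noindent(iv) Almost surely on $\sI$, we have $(\log t)^{-C}\le V(t)\,p_t(o,o)\le C$ for all large $t$. In particular, $-2\log p_t(o,o)/\log t\to2/(\gamma-1)$.
\end{thm}

Theorem \ref{t:special} is a special case of Theorem \ref{t:main3}.

\begin{remark}
The order of $p_t(o,o)$ is found in expectation and in probability. Of the two almost sure bounds in (iv), only the upper one is free of logarithmic loss. We do not treat $a<\gamma$, where most long edges join vertices of small weight. We also prove no matching bounds when \eqref{e:range} fails.
\end{remark}

\section{Preliminaries}\label{s:prelim}

We use the Mecke formula \cite[Chapter 4]{LP17} and the Chernoff and Hoeffding inequalities freely. The first lemma is an averaged analogue of the pointwise tail condition of \cite{Cho25}.

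\begin{lem}\label{l:tail}
Let $W,W'$ be independent weights and let $w\ge1$. Then
\begin{equation}\label{e:degree}
\int_{\R^d}\E\,\kappa(AwW/|z|^d)\,dz\le Cw.
\end{equation}
If \eqref{e:range} holds, then for $r\ge2$,
\begin{align}
\int_{\R^d}\Big(1\wedge\frac{|z|}{r}\Big)^2\E\,\kappa(AwW/|z|^d)\,dz&\le Cw^\gamma r^{-d(\gamma-1)}\log^{k-1}r,\label{e:TJw}\\
\int_{\R^d}\Big(1\wedge\frac{|z|}{r}\Big)^2\E\,\kappa(AWW'/|z|^d)\,dz&\le \frac{C}{\Phi(r^d)}.\label{e:TJ}
\end{align}
\end{lem}
\begin{proof}
Since $a>1$, we have $\int\kappa(y/|z|^d)\,dz=Cy$. This gives \eqref{e:degree}, because $\E W\le C$. Summing over dyadic ranges of $W$, we obtain
\[
\E\,\kappa(AwW/y)\le C\big(1\wedge (w/y)^\gamma\big)\log^{k-1}(2+y),\qquad y>0.
\]
Also $\E[1\wedge(W'/y)^\gamma]\le Cy^{-\gamma}\log(2+y)$. Take $y=|z|^d$ and integrate, using $0<d(\gamma-1)<2$.
\end{proof}

From here until Proposition \ref{p:upper} we work with $G_n$, and $n$ is large. An event holds \textit{with overwhelming probability} (w.o.p.) if, for every $q$, it fails with probability at most $C_qn^{-q}$.

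\textit{Dyadic cubes} are those obtained by repeated bisection of $\Lambda$. Their volumes $n2^{-dj}$ are the \textit{dyadic volumes}. Dyadic cubes with volume in $(2^{-d},1]$ are called \textit{unit cubes}. A vertex has \textit{class} $i$ if $2^i\le W_x<2^{i+1}$, and $H_i(Q)$ is the set of vertices of class $i$ in $Q$.

Fix $\eta\in(0,1/2)$ and put
\[
\delta=\frac{2-\gamma}{8},\qquad \rho=\frac{\delta(\gamma-1)}{4},\qquad \sigma=\frac{\gamma-1}{4d}.
\]
Let $b\asymp n^\eps$ be a power of two, let $u=b^9$, and let $B$ be the least power of two with $B\ge u^{1/(\gamma-1)}$. Then $2u\le B$ for large $n$. We choose $\eps>0$ so small that
\begin{equation}\label{e:small}
B^{200}\le n^{\eta\rho\sigma}.
\end{equation}
A vertex is \textit{light} if $W_x<b$, \textit{medium} if $b\le W_x<B$, and \textit{heavy} if $W_x\ge B$. Medium and heavy vertices are \textit{hubs}. The \textit{truncated graph} $G^0$ is induced by the light and medium vertices, and $m^0$ denotes its degree measure.

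\begin{lem}\label{l:count}
Fix $\eps'>0$. The following hold w.o.p.

\smallskip
\noindent(i) Every unit cube contains at most $\log^2n$ vertices. Every dyadic cube $Q$ with $|Q|\ge b$ contains at most $2|Q|$ vertices.

\noindent(ii) $\#H_i(Q)\asymp|Q|2^{-i\gamma}$ whenever $Q$ is dyadic and $|Q|2^{-i\gamma}\ge n^{\eps'}$.

\noindent(iii) $m(x)\le C(W_x\vee b)$ for every vertex $x$.
\end{lem}
\begin{proof}
The counts in (i) and (ii) are Poisson variables, and polynomially many of them are involved. For (iii), the degree of an added point of weight $w$ is Poisson with mean at most $Cw$, by \eqref{e:degree}. Hence the expected number of vertices violating (iii) is at most $ne^{-b}$ for a suitable $C$.
\end{proof}

We apply (ii) only when $|Q|2^{-i\gamma}$ exceeds a fixed positive power of $n$.

\begin{lem}\label{l:mass}
The following hold w.o.p.\ for all dyadic cubes $Q$.

\smallskip
\noindent(i) If $|Q|\ge n^{\eta/20}$, then at most $|Q|^{1-\sigma}$ edges of $G^0$ have exactly one end in $Q$.

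\noindent(ii) If $|Q|\ge n^{\eta/2}$, then $m^0(Q)\le C|Q|$.
\end{lem}
\begin{proof}
(i) Put $h=|Q|^{1/(2d)}$. By Lemma \ref{l:count}, the vertices of $G^0$ in $Q$ within distance $h$ of $\partial Q$ carry at most $CB|Q|^{1-1/(2d)}\log^2n$ edges. Every other edge in question has $|x-y|_T>h$. Condition on the vertices and weights. These edges are then independent, and $\mathsf p_{xy}\le CB^4|x-y|_T^{-d\gamma}$ because $\kappa(z)\le z^\gamma$. By Lemma \ref{l:count}(i), their expected number is at most $CB^4|Q|^{1-(\gamma-1)/2}\log^4n$. Both bounds are $o(|Q|^{1-\sigma})$ by \eqref{e:small}, and the Chernoff bound gives (i).

(ii) Divide $Q$ into dyadic cubes of volume $y\asymp|Q|^{1/8}$. By (i), at most $|Q|$ edges of $G^0$ leave one of these cubes. The numbers of edges inside the different cubes are independent. They have mean at most $Cy$ by \eqref{e:degree}, and w.o.p.\ they are at most $4y^2$. Truncate them at $4y^2$. By Hoeffding's inequality, the truncated sum exceeds $C|Q|$ with probability at most $\exp(-c|Q|/y^3)$.
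\end{proof}

\section{Poincar\'e type inequalities}\label{s:PI}

\begin{lem}\label{l:bip}
Fix $\eps'>0$. Let $H,H'$ be disjoint sets of at most $n^2$ points. Suppose that the pairs in $H\times H'$ are joined independently, each with probability at least $p$, where $p^2(\#H\wedge\#H')\ge n^{\eps'}$. Then w.o.p., for all $f$,
\[
\Var_Hf+(f_H-f_{H'})^2\le \frac{C\,\sE_{H,H'}(f)}{p\,\#H\,\#H'},
\]
where $\sE_{H,H'}$ is the energy of the edges between $H$ and $H'$.
\end{lem}
\begin{proof}
By thinning, we may assume that all the probabilities equal $p$. W.o.p.\ all degrees are within a factor two of their means, and any two points of $H$ have at least $p^2\#H'/2$ common neighbors. Then
\[
\frac{p^2\#H'}{2}\sum_{x,x'\in H}(f(x)-f(x'))^2\le\sum_{y\in H'}\ \sum_{x,x'\sim y}(f(x)-f(x'))^2\le 8p\,\#H\,\sE_{H,H'}(f).
\]
The sum on the left equals $2(\#H)^2\Var_Hf$, so the variance is bounded as claimed. Next, sum the inequality
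\[
(f(y)-f_H)^2\le2(f(y)-f(x))^2+2(f(x)-f_H)^2
\]
over all edges $\{x,y\}$ with $x\in H$. This gives
\[
\frac{p\,\#H}{2}\sum_{y\in H'}(f(y)-f_H)^2\le 2\sE_{H,H'}(f)+4p\,\#H\,\#H'\,\Var_Hf\le 34\,\sE_{H,H'}(f).
\]
Jensen's inequality finishes the proof.
\end{proof}

We always apply Lemma \ref{l:bip} conditionally on the vertices and weights, to polynomially many pairs of sets.

For a dyadic cube $Q$, let $j(Q)$ be the least integer with $4^{j(Q)}\ge2^dA|Q|$. Put
\[
T(Q)=H_{j(Q)}(Q),\qquad f^Q=f_{T(Q)}.
\]
Let $s$ be the least dyadic volume with $s\ge B^2$. Dyadic cubes of volume $s$ are called \textit{small}. If $|Q|\ge s$, then $T(Q)$ consists of hubs and w.o.p.\ $\#T(Q)\asymp|Q|^{1-\gamma/2}$. The \textit{core} $D$ is the set of vertices $x$ that are connected to $T(S)$ by a path inside the small cube $S$ containing $x$.

\begin{lem}\label{l:core}
W.o.p.\ the core contains all medium vertices, and $\#(D\cap Q)\ge c|Q|$ for every dyadic cube $Q$ with $|Q|\ge n^\eta$.
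\end{lem}
\begin{proof}
Add a point $x\in S$ of class $i<j(S)$. For $i\le l<j(S)$, let $S_l$ be the largest dyadic cube that contains $x$ and has volume at most $4^l/A$. These cubes increase with $l$ and lie in $S$. By \eqref{e:EP}, a vertex of class $l$ in $S_l$ is joined to each vertex of $H_{l+1}(S_l)$ with probability at least $1/A$. By \eqref{e:PW}, the number of such neighbors is Poisson with mean at least $c2^{(2-\gamma)l}$. Different classes are independent, so we can climb one class at a time and get
\begin{equation}\label{e:climb}
\P(x\notin D)\le\sum_{l\ge i}\exp\big(-c\,2^{(2-\gamma)l}\big).
\end{equation}
A medium vertex has $2^i\ge b$ and $i<j(S)$, so the first claim follows.

Taking for $i$ a large constant, we get $\E\,\#(D\cap S)\ge cs$. The second moment of $\#(D\cap S)$ is at most $Cs^2$. Hence $\#(D\cap S)\ge cs$ with probability at least $c$. These events are independent for different small cubes, and $Q$ contains at least $n^{\eta/2}$ small cubes. The Chernoff bound gives the second claim.
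\end{proof}

The next lemma is the crude bound. It has the right power but no logarithmic gain.

\begin{lem}\label{l:crude}
W.o.p., for every dyadic cube $R$ with $|R|\ge s$ and every $f$,
\[
\sum_{x\in D\cap R}(f(x)-f^R)^2\le C\big(B^4+|R|^{\gamma-1}\big)\sE_R(f).
\]
\end{lem}
\begin{proof}
Let $|Q|\ge s$, and let $Q'$ be one of the $2^d$ children of $Q$. Each vertex of $T(Q)\cup T(Q')$ is joined to each vertex of $H_{j(Q)+1}(Q)$ with probability at least $1/A$. All three sets have size of order $|Q|^{1-\gamma/2}$. Two applications of Lemma \ref{l:bip} give
\begin{equation}\label{e:step}
\Var_{T(Q)}f+(f^{Q'}-f^Q)^2\le C|Q|^{\gamma-2}\sE_Q(f).
\end{equation}
For a dyadic volume $y\in[s,|R|]$, let $g_y$ be the function on $R$ that equals $f^Q$ on each dyadic cube $Q$ of volume $y$. By \eqref{e:step}, for $y>s$,
\[
\int_R(g_{2^{-d}y}-g_y)^2\,dx\le Cy^{\gamma-1}\sE_R(f).
\]
The square roots of these bounds form a geometric series. Therefore
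\begin{equation}\label{e:tele}
s\sum_{S\subset R\text{ small}}(f^S-f^R)^2\le C|R|^{\gamma-1}\sE_R(f).
\end{equation}
A vertex $x\in D\cap S$ is joined to some $z\in T(S)$ by a path in $S$ with at most $2s$ edges. So $(f(x)-f(z))^2\le2s\,\sE_S(f)$. By \eqref{e:step}, $(f(z)-f^S)^2\le C\sE_S(f)$. Summing over at most $2s$ vertices, we get
\[
\sum_{x\in D\cap S}(f(x)-f^S)^2\le Cs^2\sE_S(f).
\]
Combine this with \eqref{e:tele} and $s\asymp B^2$.
\end{proof}

For a dyadic volume $v\in[n^\eta,n]$, let $\ell=\ell(v)$ be the largest dyadic volume with $\ell\le v^{1-\delta}$. From now on, $Q$ and $R$ denote dyadic cubes of volumes $v$ and $\ell$. Put
\[
\la f\ra_Q=\frac{\ell}{v}\sum_{R\subset Q}f^R.
\]
Since $\ell^{\gamma-1}\le v^{\gamma-1-4\rho}$, it follows from \eqref{e:small} that
\begin{equation}\label{e:room}
B^3(B^4+\ell^{\gamma-1})+v^{\gamma\rho}\ell^{\gamma-1}\le C\Phi(v).
\end{equation}
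Thus crude bounds at scale $\ell$ can be absorbed at scale $v$, even after they are multiplied by a small power of $v$.

\begin{prop}\label{p:sharp}
W.o.p., for all such $v$ and $Q$ and all $f$,
\[
\ell\sum_{R\subset Q}\big(f^R-\la f\ra_Q\big)^2\le C\Phi(v)\,\sE_Q(f).
\]
\end{prop}
\begin{proof}
Let $j=j(R)$, so that $2^j\asymp v^{(1-\delta)/2}$. Let $I$ be the set of integers $i$ with $j<i\le j+\rho\log_2v$. For $i\in I$ we have
\[
\#H_i(R)\asymp\ell2^{-i\gamma}\ge c\,\ell^{1-\gamma/2}v^{-\gamma\rho}\ge cv^{2\delta}.
\]
Vertices of $H_i(R)$ and $T(R)$ are joined with probability at least $1/A$. By Lemma \ref{l:bip} and \eqref{e:room}, for every $i\in I$,
\begin{equation}\label{e:local}
\ell\sum_{R\subset Q}\big(f^R-f_{H_i(R)}\big)^2\le Cv^{\gamma\rho}\ell^{\gamma-1}\sE_Q(f)\le C\Phi(v)\,\sE_Q(f).
\end{equation}

Let $i^*$ be the least integer with $2^{i^*}\ge Av$. Consider the pairs $(i,i')$ with $i\in I$ and $i'=i^*-i-h$. Here $h=0$ if $k=1$, while $h$ is any integer in $[0,\rho\log_2v]$ if $k=2$. There are at least $c\log^kv$ such pairs, and
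\[
cv^{(1+\delta)/2-2\rho}\le2^{i'}\le Cv^{(1+\delta)/2}.
\]
Since $3\rho<\delta$, every $i'$ is larger than every element of $I$. So the bipartite graphs between $H_i(Q)$ and $H_{i'}(Q)$ are edge-disjoint for different pairs.

By \eqref{e:EP}, the edges of such a graph are present with probability at least $p=A^{-1}2^{-h\gamma}$. Since $1-\gamma/2=4\delta$, we have
\[
p^2\big(\#H_i(Q)\wedge\#H_{i'}(Q)\big)\ge cv^{1-\gamma(1+\delta)/2-2\gamma\rho}\ge cv^{2\delta}.
\]
Moreover,
\[
p\,\#H_i(Q)\,\#H_{i'}(Q)\asymp2^{-h\gamma}v^2(v2^{-h})^{-\gamma}=v^{2-\gamma}.
\]
Given $f$, one of the pairs carries energy at most $C\sE_Q(f)/\log^kv$. For this pair, Lemma \ref{l:bip} gives
\[
v\Var_{H_i(Q)}f\le C\Phi(v)\,\sE_Q(f).
\]
Since $\#H_i(R)\asymp(\ell/v)\#H_i(Q)$ for every $R\subset Q$, Jensen's inequality yields
\[
\ell\sum_{R\subset Q}\big(f_{H_i(R)}-f_{H_i(Q)}\big)^2\le Cv\Var_{H_i(Q)}f.
\]
Together with \eqref{e:local}, this proves the claim with $f_{H_i(Q)}$ in place of $\la f\ra_Q$. The constant $\la f\ra_Q$ minimizes the left side of the claim, so the proof is complete.
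\end{proof}

\section{Nash inequality on the giant component}\label{s:Nash}

Let $\sC^*$ be the union of the components of $G_n$ that contain a hub. We first attach its light vertices to hubs.

\begin{lem}\label{l:pieces}
W.o.p.\ every component outside $\sC^*$ has fewer than $b^3$ vertices. Moreover, the light vertices of $\sC^*$ can be partitioned into connected sets, each of which has at most $Cb^7$ vertices and is adjacent to a hub.
\end{lem}
\begin{proof}
Condition on the subgraph induced by the light vertices. Choose in it a maximal family of disjoint connected sets of exactly $b^3$ vertices, called blocks.

By Lemma \ref{l:count}(i), a block meets at least $b^3/\log^2n$ unit cubes. Select one vertex of the block in each of them. The hubs form an independent Poisson process. The number of hubs that lie in the same unit cube as a selected vertex and are joined to it is Poisson with mean at least $cb^{-\gamma}$. These numbers are independent for different cubes. So a block has no adjacent hub with probability at most $\exp(-cb^{3-\gamma}/\log^2n)$. Hence w.o.p.\ every block is adjacent to a hub.

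Remove the blocks from the light subgraph. By maximality, each remaining component has fewer than $b^3$ vertices. If it is adjacent to a block, merge it with one such block. A block receives at most $Cb^4$ components, by Lemma \ref{l:count}(iii). Each component that was not merged is either adjacent to a hub, or is a whole component of $G_n$ outside $\sC^*$. The enlarged blocks and the unmerged components of the first kind form the required partition.
\end{proof}

We call the sets of this partition \textit{pieces}. For each piece $P$, fix an edge from $P$ to a hub $x_P$, its \textit{root}.

The next lemma controls the vertices removed by the truncation. Let $H$ be the set of vertices with weight in $[u,2u)$. All of them are medium.

\begin{lem}\label{l:heavy}
With probability at least $1-Cn^{-(\gamma-1)/2}$, every heavy vertex has a neighbor in $H$, and for all $f$,
\[
\sum_{x\text{ heavy}}W_xf(x)^2\le Cu^{\gamma-1}\Big(\sE(f)+\log^2n\sum_{y\in H}f(y)^2\Big).
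\]
\end{lem}
\begin{proof}
With probability at least $1-An^{-(\gamma-1)/2}$, all weights are at most $n^{(1+\gamma)/(2\gamma)}$. By \eqref{e:small}, this is at most $n/u$. For a heavy vertex $x$ with $W_x\le n/u$, let $\Delta_x$ be the largest dyadic cube that contains $x$ and has volume at most $W_xu/A$. Then $|\Delta_x|\asymp W_xu$.

Let $N_x$ be the set of neighbors of $x$ in $H\cap\Delta_x$. Its size is Poisson with mean at least $cW_xu^{1-\gamma}\ge cu^{2-\gamma}$. So w.o.p.\ $\#N_x\ge cW_xu^{1-\gamma}$ for all these $x$, and hence
\[
W_xf(x)^2\le Cu^{\gamma-1}\sum_{y\in N_x}\big((f(x)-f(y))^2+f(y)^2\big).
\]
For a given $y$, the number of heavy $x$ with $|x-y|^d\le W_xu$ is Poisson with mean at most
\[
Cu\,\E[W;W\ge B]\le CuB^{1-\gamma}\le C.
\]
So w.o.p.\ each $y$ belongs to at most $\log^2n$ of the sets $N_x$. Now sum over $x$.
\end{proof}

Functions on $\sC^*$ are extended by zero, and $\|\cdot\|_p$ is the norm of $L^p(\sC^*,m)$.

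\begin{prop}\label{p:Nash}
With probability at least $1-Cn^{-(\gamma-1)/2}$, the set $\sC^*$ is the largest component $\sC$ and $m(\sC)\le Cn$. Moreover, for all dyadic volumes $v\in[n^\eta,n]$ and all $f:\sC\to\R$,
\begin{align}
\|f\|_2^2&\le C\Phi(v)\sE(f)+Cv\sum_{|Q|=v}\la f\ra_Q^2,\label{e:coarse}\\
\|f\|_2^2&\le C\Phi(v)\sE(f)+Cv^{-1}\|f\|_1^2.\label{e:Nash}
\end{align}
\end{prop}
\begin{proof}
We work on the intersection of all the preceding events. Then $m\ge1$ on $\sC^*$ and $D\subset\sC^*$.

Each edge $\{x,y\}$ contributes $f(x)^2+f(y)^2$ to $\|f\|_2^2$. If $x$ is heavy, this is at most $3f(x)^2+2(f(x)-f(y))^2$. Hence
\[
\|f\|_2^2\le\sum_{x\text{ not heavy}}m^0(x)f(x)^2+3\sum_{x\text{ heavy}}m(x)f(x)^2+2\sE(f).
\]
A piece $P$ has $m^0(P)\le Cb^8$. Let $\sE^P$ be the energy of the edges inside $P$ together with its root edge. These edge sets are disjoint for different pieces, and
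\[
f(y)^2\le2f(x_P)^2+Cb^7\sE^P(f),\qquad y\in P.
\]
A hub $x$ is the root of at most $m(x)\le CW_x$ pieces. It follows that
\[
\|f\|_2^2\le Cb^{15}\sE(f)+2\sum_{x\text{ medium}}\Big(m^0(x)+\sum_{P:\,x_P=x}m^0(P)\Big)f(x)^2+Cb^8\sum_{x\text{ heavy}}W_xf(x)^2.
\]
Apply Lemma \ref{l:heavy} to the last sum. We obtain
\begin{equation}\label{e:reduce}
\|f\|_2^2\le CB^2\sE(f)+C\sum_{x\text{ medium}}\mu(x)f(x)^2,
\end{equation}
where
\[
\mu(x)=m^0(x)+\sum_{P:\,x_P=x}m^0(P)+b^8u^{\gamma-1}(\log^2n)\,\1_H(x).
\]

We claim that
\begin{equation}\label{e:mu}
\mu(x)\le B^3\quad\text{for all medium }x,\qquad \mu(R)\le C\ell\quad\text{for all }R.
\end{equation}
The first bound follows from Lemma \ref{l:count}(iii). For the second, the medium vertices of $R$ and the pieces contained in $R$ contribute at most $m^0(R)\le C\ell$, by Lemma \ref{l:mass}(ii). Now take a piece that has a medium root in $R$ but is not contained in $R$. Its edge set includes an edge of $G^0$ with exactly one end in $R$. By Lemma \ref{l:mass}(i), such pieces contribute at most $Cb^8\ell^{1-\sigma}\le C\ell$. Finally $\#(H\cap R)\le C\ell u^{-\gamma}$, so the last term of $\mu$ contributes at most $C\ell\,b^8u^{-1}\log^2n\le C\ell$. This proves \eqref{e:mu}.

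Medium vertices belong to $D$. By \eqref{e:mu} and Lemma \ref{l:crude},
\[
\sum_{x\text{ medium}}\mu(x)f(x)^2\le CB^3(B^4+\ell^{\gamma-1})\sE(f)+C\ell\sum_R(f^R)^2.
\]
Also,
\[
\ell\sum_{R\subset Q}(f^R)^2=\ell\sum_{R\subset Q}(f^R-\la f\ra_Q)^2+v\la f\ra_Q^2.
\]
Now \eqref{e:coarse} follows from \eqref{e:reduce}, \eqref{e:room} and Proposition \ref{p:sharp}.

Lemmas \ref{l:count}(i) and \ref{l:crude} and Proposition \ref{p:sharp} also give
\[
\sum_{x\in D\cap Q}(f(x)-\la f\ra_Q)^2\le C\Phi(v)\sE_Q(f).
\]
Since $\#(D\cap Q)\ge cv$, this implies
\[
v\la f\ra_Q^2\le C\Phi(v)\sE_Q(f)+Cv(f_{D\cap Q})^2\le C\Phi(v)\sE_Q(f)+\frac Cv\Big(\sum_{x\in D\cap Q}|f(x)|\Big)^2.
\]
Summing over $Q$ and using \eqref{e:coarse}, we obtain \eqref{e:Nash}.

Finally, take $v=n$ and apply \eqref{e:coarse} to $f-\la f\ra_\Lambda$. It shows that every function of zero energy is constant on $\sC^*$, so $\sC^*$ is connected. It has at least $\#D\ge cn$ vertices, so $\sC^*=\sC$ by Lemma \ref{l:pieces}. Taking $f=1$ in \eqref{e:coarse} gives $m(\sC)\le Cn$.
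\end{proof}

\section{Estimates for the semigroup}\label{s:semigroup}

We now start from the trivial bound $p_t\le1$ and let it improve itself.

\begin{prop}\label{p:upper}
Let $0<\zeta<\gamma-1$ and $\eta=\zeta/4$. On the event of Proposition \ref{p:Nash},
\[
p_t(x,y)\le \frac{C}{V(t)\wedge n}\qquad\text{for all }x,y\in\sC\text{ and }t\ge n^\zeta.
\]
\end{prop}
\begin{proof}
Put $h(t)=\max_{x\in\sC}p_t(x,x)$. This function is non-increasing and at most one, and $p_t(x,y)\le h(t)$. For $f=p_t(x,\cdot)$ we have $\|f\|_1=1$ and $\|f\|_2^2=p_{2t}(x,x)$. The spectral theorem gives $\sE(f)\le t^{-1}p_t(x,x)$. So \eqref{e:Nash} yields
\begin{equation}\label{e:rec}
h(2t)\le\frac{C\Phi(v)}{t}h(t)+\frac Cv.
\end{equation}

Let $\Theta(t)=V(t)h(t)$ and $N=2/\zeta$. Suppose that $t\ge n^{\zeta/2}$ and $V(t)\le n$. For a small constant $\theta$, choose a dyadic volume $v\in(2^{-d}\theta V(t),\theta V(t)]$. For large $n$ we have $v\ge n^\eta$ and $\Phi(v)\le C\theta^{\gamma-1}t$, with $C$ independent of $\theta$. Since $V(2t)\le CV(t)$, we can fix $\theta$ so that \eqref{e:rec} gives
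\[
\Theta(2t)\le2^{-N}\Theta(t)+C.
\]

Now let $t\ge n^\zeta$ with $V(t)\le n$, and choose $J$ with $2^{-J}t\in[n^{\zeta/2},2n^{\zeta/2})$. Then $2^{-NJ}\le2^N/n$, and the trivial bound gives $\Theta(2^{-J}t)\le n$. Iterating $J$ times, we get $\Theta(t)\le C$. The time $t_n$ with $V(t_n)=n$ has order $\Phi(n)$, so it exceeds $n^\zeta$. Later times are therefore covered by the monotonicity of $h$.
\end{proof}

For $G_\infty$ we also need a survival estimate. Let $\tau_r$ be the first time at which $|X_t-X_0|>r$.

\begin{lem}\label{l:survival}
Assume \eqref{e:range}. For $G_\infty$ and all $r\ge2$ and $t>0$,
\[
\E^o\big[m(o)\,P_o(\tau_r\le t)^2\big]\le \frac{Ct}{\Phi(r^d)}.
\]
\end{lem}
\begin{proof}
Let $\psi:\R^d\to[0,1]$ be $(4/r)$-Lipschitz, equal to one on $B(0,r/4)$ and zero outside $U=B(0,r/2)$. Let $P^U_t$ be the semigroup of the walk killed on leaving $U$. For $x\in B(0,r/4)$,
\[
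P_x(\tau_r\le t)\le1-P_t^U1(x)\le\psi(x)-P_t^U\psi(x).
\]
Since $(1-e^{-t\lambda})^2\le t\lambda$, the spectral theorem gives
\[
\sum_{x\in\sX\cap B(0,r/4)}m(x)P_x(\tau_r\le t)^2\le t\,\sE(\psi).
\]
By \eqref{e:TJ}, $\E\,\sE(\psi)\le Cr^d/\Phi(r^d)$. Take expectations, and use the Mecke formula and translation invariance on the left.
\end{proof}

\section{Proofs of main results}\label{s:proofs}

Bounded values of $n$ or $t$ are covered by enlarging the constants. We take $\eta=\zeta/4$ throughout.

\subsection{Proofs of Theorems \ref{t:main1} and \ref{t:main2}}

\begin{proof}[Proof of Theorem \ref{t:main1}]
Part (i) follows from Lemmas \ref{l:core} and \ref{l:pieces} and Proposition \ref{p:Nash}. Part (iii) is Proposition \ref{p:upper}.

For (ii), let $v$ be the least dyadic volume with $n/v\le j$. Then $v\asymp n/j$ and $v\ge n^\zeta$. The conditions $\la f\ra_Q=0$, for all $Q$ of volume $v$, define a subspace of codimension at most $j$. On this subspace, \eqref{e:coarse} gives $\sE(f)\ge c\|f\|_2^2/\Phi(v)$. By the min-max principle, $\lambda_j\ge c/\Phi(v)$. This is (ii), since $\log v\asymp\log n$.

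For (iv), let $V(t_n)=n$. By the spectral theorem, (iii) and the bound $m(\sC)\le Cn$,
\[
\max_{x,y}\big|m(\sC)p_{t_n+t}(x,y)-1\big|\le e^{-\lambda_1t}\,m(\sC)\max_xp_{t_n}(x,x)\le Ce^{-\lambda_1t}.
\]
Both $t_n$ and $1/\lambda_1$ are at most $C\Phi(n)$, so (iv) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
Let $v=r^d$ be the largest dyadic volume with $n/v\ge2(j+1)$. Put
\[
Z=\sum_{\text{edges }\{x,y\}}\big(1\wedge|x-y|_T/r\big)^2.
\]
Let $Z'$ be the same sum restricted to vertices of weight at most $M=(n\log n)^{1/\gamma}$. By \eqref{e:PW}, $\P(Z\ne Z')\le A/\log n$. By \eqref{e:TJ}, $\E Z'\le Cn/\Phi(v)$.

In the Mecke formula for $\Var Z'$, only equal edges and edges with one common vertex contribute. We use \eqref{e:TJw} and the bound $\E[W^{2\gamma};W\le M]\le CM^\gamma$ to get
\[
\Var Z'\le\E Z'+Cn\,M^\gamma v^{2-2\gamma}\log^{2k-2}n\le\frac{C}{\log n}\Big(\frac{n}{\Phi(v)}\Big)^2.
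\]
By Chebyshev's inequality, $Z\le Cn/\Phi(v)$ with probability at least $1-C/\log n$.

For each dyadic cube $Q$ of volume $v$, define $\psi_Q(x)=1\wedge(4\,{\rm dist}(x,\partial Q)/r)$ on $Q$, and $\psi_Q=0$ elsewhere. We restrict these functions to $\sC$. Each equals one on a dyadic cube of volume $4^{-d}v$, so $\|\psi_Q\|_2^2\ge cv$ by Lemma \ref{l:core}. They are $(4/r)$-Lipschitz for $|\cdot|_T$, so $\sum_Q\sE(\psi_Q)\le32Z$. Hence at least $j+1$ of the cubes satisfy $\sE(\psi_Q)\le64Zv/n$. The supports are disjoint, so
\[
\sE\Big(\sum_Q c_Q\psi_Q\Big)\le2\sum_Qc_Q^2\,\sE(\psi_Q).
\]
The min-max principle now gives $\lambda_j\le CZ/n\le C/\Phi(v)$. The matching lower bound is Theorem \ref{t:main1}(ii).

The case $j=1$ and the standard inequality $\tmix\ge(\log2)/\lambda_1$ give $\tmix\ge c\Phi(n)$. Theorem \ref{t:main1}(iv) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:main3}}

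The argument for \eqref{e:climb}, run with cubes centered at $o$, produces an infinite path with probability at least $1/2$ when the class of $o$ is a large constant. So $\P^o(\sI)>0$.

(i) Put $n=t^N$ and $\zeta=1/N$, where $N$ is large. In particular $V(t)\le n$. Let $G_n$ be the subgraph of $G_\infty$ induced by $\Lambda$, with heat kernel $p^\Lambda$ and largest component $\sC$. Let $\Omega_n$ be the event of Theorem \ref{t:main1}. Let $\Lambda'$ be the concentric cube of half the side length, and put $r=n^{1/d}/5$.

For a vertex $x$ that is not isolated,
\[
p_t(x,x)=e^{-t}\sum_{l\ge0}\frac{t^l}{l!}\ \sum_{x=x_0\sim\cdots\sim x_l=x}\ \prod_{i=0}^l\frac1{m(x_i)}.
\]
Degrees in $G_n$ are at most those in $G_\infty$. Separate the paths that stay in $\Lambda$ from those that leave it. On $\Omega_n$ we obtain, for $x\in\sC\cap\Lambda'$,
\[
p_t(x,x)\le p^\Lambda_t(x,x)+P_x(\tau_r\le t)\le \frac{C_0}{V(t)}+P_x(\tau_r\le t).
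\]

Next, suppose that $x\in\Lambda'\setminus\sC$ lies in an infinite component of $G_\infty$. On $\Omega_n$, its component in $G_n$ has at most $n^\zeta=t$ vertices. So some vertex of that component has an edge of length at least $n^{1/d}/(4t)$ in $G_\infty$. By \eqref{e:TJ}, the expected number of vertices in $\Lambda$ with such an edge is at most $Ct^dn^{2-\gamma}\log^kn$. Each of them accounts for at most $t$ vertices $x$.

We now average over $x\in\Lambda'$ with the Mecke formula. We use the Cauchy--Schwarz inequality on $\Omega_n^c$, and Lemma \ref{l:survival} for the exit probability. This gives
\[
\P^o\Big(\sI,\ p_t(o,o)>\frac{C_0+1}{V(t)}\Big)\le C\Big(n^{-(\gamma-1)/4}+t^{d+1}n^{1-\gamma}\log^kn+\frac{tV(t)^2}{\Phi(n)}\Big).
\]
The right side is at most $Ct^{-q}$ when $N$ is large enough.

(ii) Put $r^d=V(Kt)$, so that $\Phi(r^d)\ge cKt$. By Lemma \ref{l:survival},
\[
\P^o\big(\sI,\ P_o(\tau_r\le t)>1/2\big)\le C/K.
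\]
Let $U$ be the closed ball of radius $r$ around $o$. By \eqref{e:degree}, $\E^om(U)\le Cr^d$. Hence $\P^o(m(U)>Kr^d)\le C/K$. On $\sI$ and outside these two events, the Cauchy--Schwarz inequality gives
\[
p_t(o,o)\ge p_{2t}(o,o)\ge\frac{P_o(X_t\in U)^2}{m(U)}\ge\frac1{4KV(Kt)}.
\]

(iii) The upper b ound follows from (i) with $q>1/(\gamma-1)$, since $p_t\le1$ on $\sI$. The lower bound follows from (ii) with a large fixed $K$.

(iv) Apply (i) with $q=1$, and (ii) with $K=l^2$, at the times $t=2^l$. The Borel--Cantelli lemma and the monotonicity of $t\mapsto p_t(o,o)$ give the claim. \qed

\section{Application to hyperbolic random graphs}\label{s:hrg}

\begin{proof}[Proof of Theorem \ref{t:hrg}]
We check Definition \ref{d:model}(i) with $d=1$, $\gamma=2\alpha$ and $a=\infty$. This correspondence is due to \cite{BKL19}; we include the short computation. To the point with polar coordinates $(r,\varphi)$ assign the position $x=n\varphi/(2\pi)\in[0,n)$ and the weight $W_x=e^{(R-r)/2}$. The positions form a Poisson process of intensity one, and the weights are i.i.d. For $1\le w\le e^{R/2}$,
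\[
\P(W\ge w)=\frac{\cosh(\alpha(R-2\log w))-1}{\cosh(\alpha R)-1}\le w^{-\gamma}.
\]
The left side equals $(1+o(1))w^{-\gamma}$ uniformly for $w\le2n^{1/\gamma}$. This gives \eqref{e:PW}.

By the hyperbolic law of cosines, two points with radii $r,r'$ and angular distance $\vartheta\in[0,\pi]$ are adjacent if and only if
\[
2\sinh r\,\sinh r'\,\sin^2(\vartheta/2)\le\cosh R-\cosh(r-r').
\]
For $r,r'\in[1,R]$, the left side has order $e^{r+r'}\vartheta^2$ and the right side has order $e^R$. Moreover,
\[
e^{(R-r-r')/2}=\frac{\nu W_xW_y}{n},\qquad |x-y|_T=\frac{n\vartheta}{2\pi}.
\]
So \eqref{e:EP} holds for these pairs, with $A=A(\alpha,\nu)$.

A point with $r<1$ exists with probability $O(n^{1-\gamma})$. Redefine the edges at such points by the rule $|x-y|_T\le W_xW_y$. The resulting graph satisfies Definition \ref{d:model}(i), and it equals the hyperbolic random graph with probability $1-O(n^{1-\gamma})$. Here $k=1$ and \eqref{e:range} holds, so Theorem \ref{t:main2} with $j=1$ gives the result.
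\end{proof}

\end{document}
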